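\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}[2]{\left\langle #1 , #2 \right\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Limit-periodic Schr\"odinger operators]{A short proof of absolutely
continuous spectrum for limit-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We give a short proof of Kr\"uger's theorem that Schr\"odinger operators on
 $\Z^d$ whose potentials are approximated fast enough by periodic ones have
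 purely absolutely continuous spectrum.

 The proof uses the residue theorem in a single quasi-momentum to show that
 the spectral density of a periodic operator depends continuously in $L^1$ on
 the potential. It needs neither Floquet eigenvectors nor simplicity of the
 Floquet eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 1$. A bounded potential $V:\Z^d\to\R$ defines the Schr\"odinger
operator $H_V=\Delta+V$ on $\ell^2(\Z^d)$ by
\begin{equation}
 H_V\psi(n)=\sum_{i=1}^{d}\big(\psi(n+b_i)+\psi(n-b_i)\big)+V(n)\psi(n),
\end{equation}
where $b_1,\dots,b_d$ is the standard basis of $\Z^d$. Given positive integers
$p=(p_1,\dots,p_d)$, we say that $V$ is $p$-periodic if $V(n+p_ib_i)=V(n)$ for
all $n$ and $i$. Periods $p^1,p^2,\dots$ form an increasing sequence if $p^j_i$
divides $p^{j+1}_i$ for all $i$ and $j$. A uniformly convergent sum of
potentials with such periods is called limit-periodic.

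We give a new proof of the following result, which is Theorem~1.1 of
Kr\"uger \cite{kr}.

\begin{theorem}\label{thm:ac}
 Fix $d\geq 1$, $\eps_1>0$, and an increasing sequence of periods $p^j$. There
 are numbers $\eps_j>0$, $j\geq 2$, with the following property. If $V^j$ is
 $p^j$-periodic and $\|V^j\|_\infty\leq\eps_j$ for every $j\geq 1$, then
 $V=\sum_{j\geq 1}V^j$ converges in $\ell^\infty(\Z^d)$ and the spectrum of
 $\Delta+V$ is purely absolutely continuous.
\end{theorem}

In dimension one, results of this type go back to Avron and Simon \cite{as} in
the continuum and were obtained by Damanik and Gan \cite{dg} on the lattice;
see \cite{df} for a survey. Karpeshina and Lee \cite{kl} found absolutely
continuous spectrum at high energies in $L^2(\R^2)$. For $d\geq 2$, the only
proof of Theorem~\ref{thm:ac} known to us is the one in \cite{kr}. It bounds
eigenvalue spacings and group velocities from below, outside a small set of
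quasi-momenta, by applying Cartan's estimate to two resultants. It then follows
the Floquet eigenvectors through all scales and builds a family of limiting
projections. None of these steps is needed here. On the other hand, \cite{kr}
also provides quantitative bounds and constructs extended states. We do
neither: our $\eps_j$ come from compactness.

We use the one-dimensional scheme of Avron and Simon, in which the spectral
densities of the periodic approximants are made to converge in norm. Let
$\mu_V$ denote the spectral measure of $H_V$ and the vector $\delta_0$. The
scheme requires the following fact.

\begin{theorem}\label{thm:cont}
 If $V$ is periodic, then $\mu_V$ has a density $\rho_V\in L^1(\R)$. For every
 period $p$ and all $M,\eta>0$, there is $\eps=\eps(p,M,\eta)>0$ such that
 \begin{equation}
  \|\rho_V-\rho_W\|_{L^1}\leq\eta
 \end{equation}
 whenever $V$ and $W$ are $p$-periodic, $\|V\|_\infty,\|W\|_\infty\leq M$, and
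 $\|V-W\|_\infty\leq\eps$.
\end{theorem}

For $d=1$, this continuity follows from an explicit formula for $\rho_V$; see
Section~3 of \cite{dg}. For $d\geq 2$, the difficulty is that Floquet
eigenvalues can be degenerate, and their eigenvectors are then unstable under
perturbation. We avoid it by freezing all quasi-momenta but one and writing the
Green function as a sum of residues at the Floquet multipliers inside the unit
circle. A multiple multiplier may break up when the potential changes. However,
for all but finitely many energies, a connectedness argument shows that the
pieces stay on the same side of the circle as long as the spectral parameter
lies in the upper half plane. One fixed contour therefore computes the Green
function for all nearby potentials, and this gives the continuity.

The tools are classical. Residue formulas of this kind are standard for periodic
waveguides, see for example \cite{zh}. Sorting multipliers by the side of the
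circle to which they move is an idea from Krein's stability theory, see
Chapter~III of \cite{ys}. Excluding eigenvalues by means of a complex
quasi-momentum is due to Thomas \cite{th}, and the step from pointwise to $L^1$
convergence is Scheff\'e's lemma \cite{sch}. We give the arguments in the form
in which we use them.

Section~\ref{sec:mult} contains the main step, which is a statement about finite
matrices. Theorem~\ref{thm:cont} is deduced from it in Section~\ref{sec:per},
and Theorem~\ref{thm:ac} in Section~\ref{sec:ac}. Throughout, $\T=\R/\Z$,
$e(x)=\exp(2\pi\I x)$, and $\D$ is the open unit disc.

\section{Floquet multipliers}\label{sec:mult}

In this section, we fix a unitary $P\times P$ matrix $S$ and a unit vector
$u\in\C^P$. Let $\mathcal{A}$ be the real vector space of Hermitian $P\times P$
matrices. For $A\in\mathcal{A}$ and $x\in\T$, put $A_x=A+e(x)S+e(-x)S^*$.
Averaging the spectral measures of these matrices gives a probability measure
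on $\R$,
\begin{equation}\label{eq:nu}
 \nu_A(X)=\int_{\T}\spr{u}{\chi_X(A_x)u}dx .
\end{equation}

\begin{theorem}\label{thm:matrix}
 Each $\nu_A$ has a density $r_A$, and the map $A\mapsto r_A$ is continuous from
 $\mathcal{A}$ to $L^1(\R)$.
\end{theorem}

To prove this, we introduce
\begin{equation}
 Q(w;z,A)=w^2S+w(A-z)+S^*,\qquad q(w;z,A)=\det Q(w;z,A).
\end{equation}
As a polynomial in $w$, the function $q$ has degree $2P$ and constant leading
coefficient $\det S\neq 0$. Its $2P$ zeros, the Floquet multipliers, therefore
depend continuously on $(z,A)\in\C\times\mathcal{A}$. For $w=e(x)$, we have
\begin{equation}\label{eq:Q}
 Q(w;z,A)=w(A_x-z).
\end{equation}
Since $A_x$ is Hermitian, no multiplier lies on the unit circle when $\im z>0$.
For such $z$, \eqref{eq:nu} and \eqref{eq:Q} give
\begin{equation}\label{eq:G}
 G(z,A):=\int\frac{d\nu_A(E)}{E-z}
 =\frac{1}{2\pi\I}\oint_{|w|=1}\spr{u}{Q(w;z,A)^{-1}u}dw .
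\end{equation}
The integrand is a rational function of $w$ whose poles are among the
multipliers.

\begin{proposition}\label{prop:ext}
 For every $A_0\in\mathcal{A}$, there is a finite set $F(A_0)\subseteq\R$ such
 that the following holds for $E\in\R\setminus F(A_0)$. There are an open ball
 $U\subseteq\C\times\mathcal{A}$ centered at $(E,A_0)$ and a continuous function
 $\tilde G:U\to\C$ that agrees with $G$ on $U_+=\{(z,A)\in U:\ \im z>0\}$.
\end{proposition}

\begin{proof}
 Let $m$ be the maximum over $z\in\C$ of the number of distinct zeros of
 $q(\cdot\,;z,A_0)$. Let $F(A_0)$ be the set of real $z$ at which this maximum
 is not attained. This set is finite by a standard fact, recalled in
 Lemma~\ref{lem:zeros}.

 Take $E\in\R\setminus F(A_0)$, so that $q(\cdot\,;E,A_0)$ has $m$ distinct
 zeros, of multiplicities $n_1,\dots,n_m$. Center open discs $D_1,\dots,D_m$
 with disjoint closures at these zeros. Choose $U$ so small that, for
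 $(z,A)\in U$, each $D_k$ contains exactly $n_k$ multipliers counted with
 multiplicity. As $\sum_k n_k=2P$, there are no other multipliers.

 For $(z,A)\in U_+$, let $N_k(z,A)$ be the number of multipliers in $D_k\cap\D$,
 counted with multiplicity. No multiplier lies on $\partial D_k$ or on
 $\partial\D$, so $N_k$ is locally constant. Since $U_+$ is convex, $N_k$ is
 constant. We evaluate it at a point of the form $(z,A_0)\in U_+$. At such a
 point there are at most $m$ distinct multipliers, and each of the $m$ discs
 contains one. Hence $D_k$ contains a single multiplier, of multiplicity $n_k$.
 It follows that the constant $N_k$ is either $0$ or $n_k$.

 Let $K=\{k:\ N_k=n_k\}$. We have shown that, everywhere on $U_+$, the
 multipliers in $\D$ are precisely those in $\bigcup_{k\in K}D_k$. By
 \eqref{eq:G} and the residue theorem, $G$ agrees on $U_+$ with
 \[
  \tilde G(z,A)=\sum_{k\in K}\frac{1}{2\pi\I}\oint_{\partial D_k}
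   \spr{u}{Q(w;z,A)^{-1}u}dw .
 \]
 This function is continuous on all of $U$, because $q$ does not vanish on the
 circles $\partial D_k$ for $(z,A)\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
 By Proposition~\ref{prop:ext}, the limit
 \[
  r_A(E)=\frac{1}{\pi}\lim_{t\downarrow 0}\im G(E+\I t,A)
 \]
 exists locally uniformly on $\R\setminus F(A)$. By Stieltjes inversion,
 $d\nu_A=r_A\,dE$ on this set. By \eqref{eq:Q}, a given $E$ is an eigenvalue of
 $A_x$ for at most $2P$ values of $x$, so $\nu_A$ has no atoms. Hence
 $\nu_A(F(A))=0$, and $r_A$ is the density of $\nu_A$.

 Now let $A_\ell\to A_0$, and let $E$ lie outside the countable set
 $\bigcup_{\ell\geq 0}F(A_\ell)$. Take $U$ and $\tilde G$ from
 Proposition~\ref{prop:ext}. For large $\ell$, we have $(E,A_\ell)\in U$, and so
 \[
  r_{A_\ell}(E)=\frac{1}{\pi}\im\tilde G(E,A_\ell)\longrightarrow
  \frac{1}{\pi}\im\tilde G(E,A_0)=r_{A_0}(E).
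 \]
 All these densities are nonnegative and have integral one. Therefore
 \[
  \|r_{A_\ell}-r_{A_0}\|_{L^1}=2\int\max(r_{A_0}-r_{A_\ell},0)\,dE .
 \]
 The integrand is at most $r_{A_0}$ and tends to zero almost everywhere, so the
 integral tends to zero by dominated convergence.
\end{proof}

\section{The spectral density of a periodic operator}\label{sec:per}

We now use the Floquet transform to write $\mu_V$ as an average of the measures
$\nu_A$. Fix a period $p$ and let $\Gamma=\Z^d/(p_1\Z\times\dots\times p_d\Z)$.
On the finite-dimensional space $\ell^2(\Gamma)$, we have the unitary shifts
$S_i\psi(\gamma)=\psi(\gamma+b_i)$, and a $p$-periodic potential $V$ acts as a
diagonal matrix of norm $\|V\|_\infty$. Let $u\in\ell^2(\Gamma)$ be the
indicator function of the class of $0$. For $x\in\T^d$, define
\begin{equation}
 \widehat H_x=V+\sum_{i=1}^{d}\big(e(x_i)S_i+e(-x_i)S_i^*\big).
\end{equation}

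\begin{lemma}\label{lem:floquet}
 For every integer $k\geq 0$, we have
 $\spr{\delta_0}{H_V^k\delta_0}=\int_{\T^d}\langle u,\widehat H_x^{k}u\rangle\,dx$.
\end{lemma}

\begin{proof}
 For finitely supported $\varphi:\Z^d\to\C$, define $\varphi_x\in\ell^2(\Gamma)$
 by $\varphi_x(\gamma)=\sum_{n\in\gamma}\varphi(n)e(-n\cdot x)$. Shifting the
 summation index shows that $(H_V\varphi)_x=\widehat H_x\varphi_x$. Moreover,
 $(\delta_0)_x=u$ and $\varphi(0)=\int_{\T^d}\spr{u}{\varphi_x}dx$. Now take
 $\varphi=H_V^k\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
 Write $x=(x',x_d)$ and $B(x')=\sum_{i<d}\big(e(x_i)S_i+e(-x_i)S_i^*\big)$. Then
 $\widehat H_x=A_{x_d}$ in the notation of Section~\ref{sec:mult}, with $S=S_d$
 and $A=V+B(x')$. By Theorem~\ref{thm:matrix}, we may define
 \begin{equation}\label{eq:rho}
  \rho_V=\int_{\T^{d-1}}r_{V+B(x')}\,dx'
 \end{equation}
 as the integral of a continuous $L^1$-valued function. (For $d=1$, this means
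 $\rho_V=r_V$.) The measure $\mu_V$ and all the densities in \eqref{eq:rho} are
 supported in $\{|E|\leq 2d+\|V\|_\infty\}$. By \eqref{eq:nu} and
 Lemma~\ref{lem:floquet}, the measures $\mu_V$ and $\rho_V\,dE$ have the same
 moments. Being compactly supported, they are equal.

 Next, \eqref{eq:rho} gives
 \[
  \|\rho_V-\rho_W\|_{L^1}\leq\sup_{x'}\|r_{V+B(x')}-r_{W+B(x')}\|_{L^1}.
 \]
 The matrices $V+B(x')$ and $W+B(x')$ are at distance $\|V-W\|_\infty$, and both
 lie in the compact set $\{A\in\mathcal{A}:\ \|A\|\leq M+2d\}$. On this set,
 $A\mapsto r_A$ is uniformly continuous, which provides the required $\eps$.
\end{proof}

\section{Proof of the main theorem}\label{sec:ac}

It remains to choose the $\eps_j$ and pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
 Put $M=\eps_1+1$. With $\eps(p,M,\eta)$ as in Theorem~\ref{thm:cont}, define
 \[
  \eps_j=\min\big(2^{-j},\ \eps(p^j,M,2^{-j})\big),\qquad j\geq 2 .
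 \]
 These numbers do not depend on the potentials. Let $V^j$ be as in the statement
 and set $V_j=V^1+\dots+V^j$. Then $\|V_j\|_\infty\leq M$, and $V_j$ converges
 uniformly to a limit $V$. Both $V_{j-1}$ and $V_j$ are $p^j$-periodic, so
 Theorem~\ref{thm:cont} yields
 \[
  \|\rho_{V_j}-\rho_{V_{j-1}}\|_{L^1}\leq 2^{-j},\qquad j\geq 2 .
 \]
 Hence $\rho_{V_j}$ converges in $L^1(\R)$ to some $\rho$. All these functions
 vanish for $|E|>2d+M$, and $H_{V_j}\to H_V$ in norm. Thus, for every $k\geq 0$,
 \[
  \spr{\delta_0}{H_V^k\delta_0}=\lim_{j\to\infty}\int E^k\rho_{V_j}(E)\,dE
  =\int E^k\rho(E)\,dE .
 \]
 It follows that $d\mu_V=\rho\,dE$.

 The translates $V^j(\cdot+n)$ satisfy the same hypotheses as the $V^j$. So the
 spectral measure of $H_V$ and $\delta_n$, which is $\mu_{V(\cdot+n)}$, is
 absolutely continuous for every $n\in\Z^d$. The absolutely continuous subspace
 of $H_V$ is closed and contains every $\delta_n$, so it equals $\ell^2(\Z^d)$.
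\end{proof}

\appendix

\section{The number of distinct zeros}

For completeness, we prove the classical fact used in
Proposition~\ref{prop:ext}.

\begin{lemma}\label{lem:zeros}
 Let $q(w;z)$ be a polynomial in two variables, of degree $N\geq 1$ in $w$,
 whose coefficient of $w^N$ is a nonzero constant. Let $m(z)$ be the number of
 distinct zeros of $q(\cdot\,;z)$. Then $m(z)$ equals its maximum $m$ for all
 but finitely many $z\in\C$.
\end{lemma}

\begin{proof}
 Let $w_k$ be the distinct zeros of $q(\cdot\,;z)$, let $n_k$ be their
 multiplicities, and consider the matrix of power sums
 \[
  L(z)=\Big(\sum_k n_kw_k^{a+b}\Big)_{a,b=0}^{N-1}
  =Y^{\top}\operatorname{diag}(n_k)\,Y,\qquad Y=(w_k^{b})_{k,b}.
 \]
 The $m(z)\times N$ Vandermonde matrix $Y$ is surjective, so $Y^{\top}$ is
 injective and $L(z)$ has rank $m(z)$. By Newton's identities, the entries of
 $L(z)$ are polynomials in $z$. Some $m\times m$ minor of $L(z)$ is thus a
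 nonzero polynomial, and $m(z)=m$ outside its finitely many zeros.
\end{proof}

\end{document}
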